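\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\un}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\psup}{\mathop{{\sup}^+}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Noncommutative Rota theorems without dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rota's theorem on the alternating products $T_1^*\cdots T_n^*T_n\cdots T_1$ was known in von Neumann algebras for factorizable Markov maps. We remove this restriction. For positive subtracial contractions we prove the maximal inequality for all $p>1$, with constants of optimal order, and the individual theorem on $L\log^2L$. For completely positive state preserving maps we prove both results for all $p>1$, with no assumption on the modular groups. We also obtain the noncommutative Akcoglu-Sucheston theorem for positive contractions of a single $L_p$-space. One consequence is a Doob inequality along an arbitrary filtration of von Neumann subalgebras.
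\end{abstract}

\setcounter{section}{-1}

\noindent{\bf Plan:}
\begin{itemize}
\item[0.] Introduction
\item[1.] Preliminaries
\item[2.] An interpolation lemma
\item[3.] Maximal inequalities for alternating products
\item[4.] Maximal inequalities on a single $L_p$-space
\item[5.] Individual theorems
\item[6.] The non tracial case
\item[7.] Examples
\end{itemize}

\section{Introduction}

Let $T_1,T_2,\dots$ be doubly stochastic operators on a probability space. Rota \cite{Ro} proved that for $f\in L_p$, $p>1$, the alternating products $T_1^*\cdots T_n^*T_n\cdots T_1f$ are dominated in $L_p$ and converge almost everywhere. No relation between the $T_n$ is required. Starr \cite{St} extended this to substochastic operators, and Akcoglu and Sucheston \cite{AS} found the version for positive contractions of a single $L_p$-space. Rota's proof is a dilation: on the path space of the associated Markov chain, the alternating sequence is a fixed conditional expectation of a reversed martingale.

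In noncommutative $L_p$-spaces, Doob's inequality is due to Junge \cite{Ju}, and the inequalities of Dunford-Schwartz and Stein to Junge and Xu \cite{JX}. The latter authors remark that Rota's dilation is not at their disposal, and they do not study alternating products. Anantharaman-Delaroche \cite{AD} isolated the Markov maps which have such a dilation, called them factorizable, and proved Rota's theorem for them. She asked whether every Markov map is factorizable, and raised the problem of proving the theorem under minimal hypotheses. Haagerup and Musat \cite{HM} answered the first question negatively, already for $3\times3$ matrices. In the factorizable case the picture is now complete. Hu \cite{Hu} extended the theorem to $L\log^2L$, and Ghorui, Mondal and Ray \cite{GMR} showed that the exponent $2$ cannot be lowered. Without factorizability the problem has, to our knowledge, remained open, even for the sequence $T^{*n}T^n$ of one trace preserving Markov map. The absence of dilations was recently overcome for Akcoglu's ergodic theorem \cite{Ak}, but that result concerns the Ces\`aro averages of one operator.

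In this paper we solve the problem. Let $(\M_n,\tau_n)_{n\ge0}$ be von Neumann algebras with normal semifinite faithful traces. For $n\ge1$ let $T_n:\M_{n-1}\to\M_n$ be a linear map such that
\begin{itemize}
\item[(0.I)] $T_n$ is normal and positive, and $T_n(1)\le1$;
\item[(0.II)] $\tau_n\circ T_n\le\tau_{n-1}$ on positive elements.
\end{itemize}
The adjoint $T_n^*$ has the same properties, and both maps act contractively on all $L_p$-spaces. Put $S_0={\rm id}$ and
$$S_n=T_n\cdots T_1,\qquad A_n=S_n^*S_n .$$

\begin{thm}\label{A}
Assume {\rm (0.I)} and {\rm (0.II)}.
\begin{enumerate}[{\rm i)}]
\item Let $1<p<\infty$ and $x\in L_p(\M_0)$. Then
$$\big\|\psup_n A_n(x)\big\|_p\le C\,p^2(p-1)^{-2}\,\|x\|_p$$
with a universal constant $C$. The sequence $(A_n(x))$ converges bilaterally almost uniformly, and almost uniformly if $p>2$.
\item If $\tau_0(1)=1$ and $x\in L\log^2L(\M_0)$, then $\|\psup_nA_n(x)\|_1\le C\|x\|_{L\log^2L}$, and $(A_n(x))$ converges bilaterally almost uniformly.
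\end{enumerate}
\end{thm}

For $x\ge0$ the left hand side in i) is the least norm of an element $a$ with $A_n(x)\le a$ for all $n$. The theorem contains Doob's inequality, so the order $(p-1)^{-2}$ is optimal by \cite{JX2}. The exponent in ii) is optimal by \cite{GMR}. Complete positivity is not assumed.

Next let each $\M_n$ carry a normal faithful state $\f_n$, and let $L_p(\M_n)$ be Haagerup's space. The adjoint is now the one of Accardi-Cecchini \cite{AC} and Petz \cite{Pe}. The Markov maps of \cite{AD}, and the maps of \cite[Section 7]{JX}, are required to commute with the modular groups. We do not need this condition either.

\begin{thm}\label{B}
Let $T_n:\M_{n-1}\to\M_n$ be normal and completely positive, with $T_n(1)\le1$ and $\f_n\circ T_n\le\f_{n-1}$. Let $1<p<\infty$ and $x\in L_p(\M_0)$. Then
$$\big\|\psup_nA_n(x)\big\|_p\le C_p\|x\|_p ,$$
where $C_p$ depends only on $p$. Moreover, $A_n(x)$ has a limit $A(x)$ in $L_p(\M_0)$, and $(A_n(x)-A(x))_n\in L_p(\M_0;c_0)$.
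\end{thm}

Our third result is the noncommutative Akcoglu-Sucheston theorem. It holds for both kinds of $L_p$-spaces. Throughout, $q$ is the index conjugate to $p$.

\begin{thm}\label{C}
Let $1<p<\infty$ and let $T_n:L_p(\M_{n-1})\to L_p(\M_n)$ be positive contractions. For $x\in L_p^+(\M_0)$ put $g_n=S_n^*\big((S_nx)^{p-1}\big)$. Then
$$\big\|\psup_ng_n\big\|_q\le C_p\|x\|_p^{p-1}.$$
Moreover, $g_n$ has a limit $g$ in $L_q(\M_0)$, and $(g_n-g)_n\in L_q(\M_0;c_0)$.
\end{thm}

Here is an application. A von Neumann subalgebra of $(\M,\f)$ is the range of a $\f$-preserving conditional expectation only if it is invariant under the modular group. Every subalgebra, however, has a generalized conditional expectation \cite{AC}.

\begin{cor}\label{D}
Let $(\N_n)$ be any increasing or decreasing sequence of unital von Neumann subalgebras of $(\M,\f)$, with generalized conditional expectations $E_n$. Then
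$$\big\|\psup_nE_n(x)\big\|_p\le C_p\|x\|_p,\qquad x\in L_p(\M),\quad 1<p<\infty.$$
\end{cor}

The plan of the proof of Theorem \ref{A} comes from the Marcinkiewicz theorem of Junge and Xu \cite[Section 3]{JX}. They assemble a nested family of weak type projections into one majorant, which gives an estimate of restricted type, and then interpolate on the positive cone. The products $A_n$ are not of weak type $(1,1)$, even in the commutative case \cite{Bu}. We therefore look for the projections in $\M_n$, before $S_n^*$ is applied. They are the spectral projections of operators $b_n$ chosen by a variational principle, subject to $T_{n+1}^*(b_{n+1})\le b_n$. This inequality carries the majorants back to $\M_0$ and replaces the dilation.

For Theorem \ref{C} we telescope a convex functional along the chain. This bounds a perturbation of the desired sum, depending on a parameter $t\ne0$, and analyticity in $t$ lets us reach $t=0$. Culiuc and Treil \cite{CT} used an extrapolation of this kind for the matrix Carleson embedding theorem. Theorem \ref{B} combines this argument with the interpolation method above, the integral formulas of Frenkel \cite{Fr} and Cheng-Liu \cite{CL}, and Haagerup's reduction.

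Section 1 lists the known results that we use, and section 2 contains the interpolation lemma. The maximal inequalities of Theorems \ref{A} and \ref{C} are proved in sections 3 and 4, and the convergence statements in section 5. Section 6 proves Theorem \ref{B}. Section 7 gives examples, including Corollary \ref{D}.

\section{Preliminaries}

We refer to \cite{PX} for noncommutative $L_p$-spaces. Unless a trace is specified, $\tr$ denotes either the trace of a semifinite algebra or Haagerup's functional on $L_1$. For selfadjoint $h$, $h_\pm$ are the positive and negative parts, and $\un[a>b]$ is the support of $(a-b)_+$. A {\it test sequence} is a finite sequence $y=(y_0,\dots,y_N)$ of positive elements. Its sum is always denoted by $Y$.

The space $L_p(\M;\ell_\infty)$ consists of the sequences $z_n=au_nb$ with $a,b\in L_{2p}(\M)$ and $(u_n)$ bounded in $\M$. Its norm $\|\psup_nz_n\|_p$ is the infimum of $\|a\|_{2p}\sup_n\|u_n\|_\infty\|b\|_{2p}$. The closure of the finite sequences is $L_p(\M;c_0)$. The following facts are in \cite[Propositions 2.1 and 2.5, Section 7.1]{JX}. The norm of a sequence is the supremum of the norms of its finite sections. For positive $z_n$,
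\begin{equation}\label{dual}
\big\|\psup_nz_n\big\|_p=\inf\{\|a\|_p: z_n\le a\ \ \forall n\}
=\sup\Big\{\Big|\sum_n\tr(z_ny_n)\Big|:\|Y\|_q\le1\Big\},
\end{equation}
where $y$ runs over test sequences. For general $z_n$ and $p>1$, the first and last members are equivalent up to a universal constant. The spaces $L_p(\M;\ell_\infty)$ form a complex interpolation scale, so
\begin{equation}\label{logconvex}
\big\|\psup_nz_n\big\|_p\le\big\|\psup_nz_n\big\|_{p_0}^{1-\theta}\big\|\psup_nz_n\big\|_{p_1}^{\theta},
\qquad \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}.
\end{equation}
For a state with density $D$, an element $z\in\M$ is identified here with $D^{1/2p}zD^{1/2p}\in L_p(\M)$.

In a semifinite algebra, $z_n\to0$ {\it bilaterally almost uniformly} (b.a.u.) if for each $\e>0$ there is a projection $e$ with $\tau(1-e)<\e$ and $\|ez_ne\|_\infty\to0$. The convergence is {\it almost uniform} (a.u.) if one can achieve $\|z_ne\|_\infty\to0$. For $1\le p<\infty$, a sequence in $L_p(\M;c_0)$ tends to $0$ b.a.u. In Haagerup's spaces it tends to $0$ bilaterally almost surely in the sense of Jajte. See \cite[Lemmas 6.2 and 7.10]{JX}.

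A map with (0.I) and (0.II) extends to a positive contraction on each $L_p$ \cite[Lemma 1.1]{JX}. Similarly, let $T:(\M,\f)\to(\M',\f')$ be normal and positive with $T(1)\le1$ and $\f'\circ T\le\f$, and let $D,D'$ be the densities. Then
$$D^{1/2p}xD^{1/2p}\longmapsto D'^{1/2p}\,T(x)\,D'^{1/2p}$$
extends to a positive contraction on $L_p$ \cite[Section 5]{HJX}. In both settings $T^*:\M'\to\M$ is the adjoint of the $L_1$-extension. It satisfies the same hypotheses as $T$, it is completely positive if $T$ is, and its $L_p$-extension is the adjoint of the $L_q$-extension of $T$.

We use Haagerup's reduction in the following form \cite[Sections 2 and 3]{HJX}.

\begin{thm}[Haagerup]\label{red}
Let $\f$ be a normal faithful state on $\M$. There are a von Neumann algebra $\R\supset\M$, a normal faithful state $\widehat\f$ extending $\f$, and subalgebras $\R_m\subset\R$ with the following properties.
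\begin{enumerate}[{\rm i)}]
\item There are $\widehat\f$-preserving normal conditional expectations $\E:\R\to\M$ and $\E_m:\R\to\R_m$, and $\E_m\to{\rm id}$ strongly on $L_p(\R)$ for $1\le p<\infty$.
\item Each $\R_m$ has a finite normal faithful trace, with respect to which the density of $\widehat\f|_{\R_m}$ is an invertible element of $\R_m$.
\end{enumerate}
\end{thm}

Finally, for $1<p<\infty$ the space $L_p(\M)$ is uniformly smooth, with a modulus depending only on $p$ \cite[Section 5]{PX}. Hence $x\mapsto x^{p-1}$ is continuous from $L_p^+$ to $L_q$. Moreover, for positive $x,Y$ in the unit ball of $L_p$ and $|t|\le\rho\le1$,
\begin{equation}\label{smooth}
\|x+tY\|_p^p\le\|x\|_p^p+pt\,\tr(x^{p-1}Y)+\rho\,\omega(\rho).
\end{equation}
Here and below $\omega$ is a bounded increasing function, depending only on $p$, with $\omega(0+)=0$. Like the constants $C$ and $C_p$, it may change from line to line.

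\section{An interpolation lemma}

The next lemma is a dual form of the last step in the proof of \cite[Theorem 3.1]{JX}; compare \cite[Lemma 3.9]{JX} and \cite{CR}. We give the proof because in section 6 only the sum of the test sequence, and not its terms, will lie in a tracial algebra.

Let $\N$ be a von Neumann subalgebra of $\M$, and $\nu$ a normal semifinite faithful trace on $\N$. Let $\cS_+$ be the set of positive elements of $\N$ whose support has finite trace, and $\cS$ its span. Let $\Lambda_0,\dots,\Lambda_N$ be bilinear forms on $\cS\times\M$ which are nonnegative on pairs of positive elements. For a test sequence $y$ in $\M$ put $\Lambda(x,y)=\sum_n\Lambda_n(x,y_n)$.

\begin{lem}\label{interp}
Let $1<p<\infty$, $\e=1/(2q)$ and $K\ge1$. Assume that
\begin{equation}\label{restricted}
\Lambda(f,y)\le\min\big\{\nu(Y),\;K\,\nu(f)^{1-\e}\nu(Y)^\e\big\}
\end{equation}
for every projection $f\in\cS$ and every test sequence with $Y\in\cS_+$ and $Y\le1$. Then
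$$\Lambda(x,y)\le CK\,\|x\|_{L_p(\nu)}\|Y\|_{L_q(\nu)}\qquad\mbox{whenever } x,Y\in\cS_+ .$$
\end{lem}

\begin{proof}
Adding small multiples of the supports of $x$ and $Y$ to $x$ and $y_0$ can only increase $\Lambda$. So we may suppose that $x$ and $Y$ are bounded below on their supports, and all sums of operators below are then finite. We may also suppose $\|x\|_p=\|Y\|_q=1$. For $k\in\mathbb Z$ and $j\ge1$ put $\mu_k=2^{k(p-1)}$ and
$$f_k=\un_{(2^k,2^{k+1}]}(x),\qquad g_{k,0}=\un_{(\mu_k,\infty)}(Y),\qquad
g_{k,j}=\un_{(2^{-j}\mu_k,\,2^{1-j}\mu_k]}(Y).$$
Let $y^{k,j}=(g_{k,j}y_ng_{k,j})_n$. This is a test sequence with sum $Yg_{k,j}$. For fixed $k$ the $g_{k,j}$ add up to the support of $Y$. Since $\sum_{j\ge0}(j+1)^{-2}<2$, the Cauchy-Schwarz inequality gives $y_n\le2\sum_{j\ge0}(j+1)^2y_n^{k,j}$. As $x\le\sum_k2^{k+1}f_k$, we get
\begin{equation}\label{split}
\Lambda(x,y)\le4\sum_{j\ge0}(j+1)^2\,I_j,\qquad I_j=\sum_k2^k\Lambda(f_k,y^{k,j}).
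\end{equation}
For a number $t>0$, the condition $t>2^{-j}\mu_k$ means $2^k<(2^jt)^{q-1}$. Therefore
$$\sum_k2^k\nu(Yg_{k,j})\le2^{1+j(q-1)},\qquad\mbox{and also}\qquad\sum_k2^k\mu_k\,\nu(f_k)\le1 .$$
The first bound in (\ref{restricted}) is homogeneous in $y$ and yields $I_0\le2$. For $j\ge1$ we apply the second bound to $y^{k,j}/(2^{1-j}\mu_k)$ and use H\"older's inequality:
$$I_j\le K\sum_k\big(2^{1-j}2^k\mu_k\nu(f_k)\big)^{1-\e}\big(2^k\nu(Yg_{k,j})\big)^\e
\le2K\,2^{-j(1-q\e)}=2K\,2^{-j/2}.$$
Inserting these bounds in (\ref{split}) proves the lemma.
\end{proof}

\section{Maximal inequalities for alternating products}

In this section the $T_n$ satisfy (0.I) and (0.II). The first lemma provides the weak type projections, at all levels at once.

\begin{lem}\label{super}
Let $x\in L_1(\M_0)\cap\M_0$ be positive, let $x_n=S_n(x)$, and let $L,N\ge1$ be integers. There are $b_n\in L_1^+(\M_n)$, $0\le n\le N$, such that
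\begin{enumerate}[{\rm i)}]
\item $T_{n+1}^*(b_{n+1})\le b_n$ for $n<N$, and $\tau_0(b_0)\le L\|x\|_1$;
\item the projections $e_{n,k}=\un_{[0,2^k]}(b_n)$ satisfy $e_{n,k}\,x_n\,e_{n,k}\le2^{k+3}$ for $0\le k<L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi(t)=\sum_{k=0}^{L-1}t/(2^k+t)$, so that $0\le\phi\le L$ on $[0,\infty)$. Define
$$\Psi_n(b)=\tau_n(b)-\tau_n\big(\phi(b)x_n\big),\qquad b\in L_1^+(\M_n).$$
The resolvent identity gives
\begin{equation}\label{resolvent}
\phi(b')-\phi(b)=\sum_{k=0}^{L-1}2^k(2^k+b')^{-1}(b'-b)(2^k+b)^{-1}.
\end{equation}
Thus $\phi$ and $\Psi_n$ are Lipschitz for the $L_1$-norm. Also $\Psi_n\ge-L\|x\|_1$.

We claim that
\begin{equation}\label{dpi}
\Psi_n(T_{n+1}^*b)\le\Psi_{n+1}(b),\qquad b\in L_1^+(\M_{n+1}).
\end{equation}
By continuity we may take $b$ bounded. On the commutative algebra generated by $1$ and $b$, the map $T_{n+1}^*$ is completely positive and contractive. Since $\phi$ is operator monotone, Stinespring's theorem and Hansen's inequality \cite{Ha} give $T_{n+1}^*(\phi(b))\le\phi(T_{n+1}^*b)$. Pairing with $x_n$, we obtain $\tau_{n+1}(\phi(b)x_{n+1})\le\tau_n(\phi(T_{n+1}^*b)x_n)$. Together with $\tau_n(T_{n+1}^*b)\le\tau_{n+1}(b)$, this proves (\ref{dpi}).

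We now choose $b_N,\dots,b_0$ in this order. Put $a_N=0$, and $a_n=T_{n+1}^*(b_{n+1})$ for $n<N$. Apply Ekeland's principle \cite{Ek} to $\Psi_n$ on the complete metric space $\{b\in L_1(\M_n):b\ge a_n\}$. It gives $b_n\ge a_n$ such that
$$\Psi_n(b_n)\le\Psi_n(a_n),\qquad\Psi_n(b)\ge\Psi_n(b_n)-\|b-b_n\|_1\quad\mbox{for all } b\ge a_n .$$
By the first inequality and (\ref{dpi}), $\Psi_0(b_0)\le\Psi_N(0)=0$. Hence $\tau_0(b_0)\le L\|x\|_1$, and i) holds.

In the second inequality take $b=b_n+sc$, where $c\ge0$ is bounded and integrable, and let $s\downarrow0$. Write $r_k=(2^k+b_n)^{-1}$. By (\ref{resolvent}) we get $\sum_k2^k\tau_n(c\,r_kx_nr_k)\le2\tau_n(c)$. As $c$ is arbitrary, $r_kx_nr_k\le2^{1-k}$ for each $k<L$. Multiplying on both sides by $(2^k+b_n)e_{n,k}$, whose norm is at most $2^{k+1}$, we obtain ii).
\end{proof}

Following \cite[Lemma 3.3]{JX}, we assemble these projections into a majorant.

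\begin{lem}\label{majorant}
Let $f\in L_1(\M_0)$ with $0\le f\le1$, and let $L,N\ge1$. There is $b\in L_1^+(\M_0)$ with
$$\|b\|_1\le L\|f\|_1\qquad\mbox{and}\qquad A_n(f)\le32L\,(2^{-L}+b),\quad0\le n\le N.$$
\end{lem}

\begin{proof}
Apply Lemma \ref{super} to $x=2^Lf$ and fix $n$. Let $d_0=e_{n,0}$, $d_k=e_{n,k}-e_{n,k-1}$ for $0<k<L$, and $d_L=1-e_{n,L-1}$. Then $d_kx_nd_k\le2^{k+3}d_k$ for every $k$; for $k=L$ this follows from $x_n\le2^L$. Moreover $2^kd_k\le2b_nd_k$ for $k\ge1$. Since $x_n$ is positive and the $L+1$ projections $d_k$ add up to $1$,
$$x_n\le(L+1)\sum_{k=0}^Ld_kx_nd_k\le32L\,(1+b_n).$$
Now $S_n^*(1)\le1$ and $S_n^*(b_n)\le b_0$. So $b=2^{-L}b_0$ has the required properties.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{A}]
It suffices to treat positive $x$.

i) Take $\N=\M=\M_0$, $\nu=\tau_0$ and $\Lambda(x,y)=\sum_n\tau_0(A_n(x)y_n)$. Let $f$ and $y$ be as in Lemma \ref{interp}, both nonzero, and put $\kappa=\tau_0(f)/\tau_0(Y)$. Since $A_n(f)\le1$, we have $\Lambda(f,y)\le\tau_0(Y)$. This gives (\ref{restricted}) if $\kappa\ge1$. If $\kappa<1$, Lemma \ref{majorant} with $L=\lceil\log_2(1/\kappa)\rceil$ yields
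$$\Lambda(f,y)\le32L\big(2^{-L}\tau_0(Y)+L\tau_0(f)\big)\le64L^2\tau_0(f)\le C\e^{-2}\kappa^{-\e}\tau_0(f).$$
So (\ref{restricted}) holds with $K=Cq^2$, for every $N$. The result follows from Lemma \ref{interp}, density and (\ref{dual}).

ii) Suppose $\tau_0(x\log^2(e+x))\le1$. We have $x\le2+\sum_{k\ge1}2^{k+1}f_k$, where $f_k=\un_{(2^k,2^{k+1}]}(x)$. Apply Lemma \ref{majorant} to $f_k$ with $L=2k$ and sum over $k$. We find a common majorant of $A_0(x),\dots,A_N(x)$ whose trace is at most
$$2+\sum_{k\ge1}2^{k+1}\,64k\,\big(4^{-k}+2k\,\tau_0(f_k)\big)\le C.$$
This bound does not depend on $N$.
\end{proof}

\section{Maximal inequalities on a single $L_p$-space}

The function $\phi$ above refers to the unit, over which a contraction of one $L_p$-space has no control. We now work with homogeneous functionals instead. Let $T_n:L_p(\M_{n-1})\to L_p(\M_n)$ be positive contractions. For a test sequence $y$ in $L_p(\M_0)$ put
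\begin{equation}\label{vw}
w_n=S_n(y_n),\qquad v_n=S_n\Big(\sum_{k>n}y_k\Big).
\end{equation}
In the next lemma $p=1$ is allowed, and $h_+^0$ then means $\un[h>0]$.

\begin{lem}\label{telescope}
Let $1\le p<\infty$, and let $h_n\in L_p(\M_n)$ be selfadjoint with $h_n\le T_n(h_{n-1})$. Then for every real $t$
$$pt\sum_{n=0}^N\tr\big((h_n+tv_n)_+^{p-1}\,w_n\big)\le\|(h_0+tY)_+\|_p^p-\|(h_N)_+\|_p^p .$$
\end{lem}

\begin{proof}
Put $\Phi(h)=\|h_+\|_p^p$. If $p>1$, $\Phi(h)$ is the supremum of $p\,\tr(ch)-(p-1)\|c\|_q^q$ over $c\in L_q^+$. If $p=1$, it is the supremum of $\tr(ch)$ over $0\le c\le1$. In both cases the supremum is attained at $c=h_+^{p-1}$. Hence $\Phi$ is increasing, and $\Phi(h+k)\ge\Phi(h)+p\,\tr(h_+^{p-1}k)$. Also $\Phi(T_nh)\le\|T_n(h_+)\|_p^p\le\Phi(h)$. Since $T_n(v_{n-1})=v_n+w_n$, we obtain
$$\Phi(h_n+tv_n)+pt\,\tr\big((h_n+tv_n)_+^{p-1}w_n\big)\le\Phi(h_n+tv_n+tw_n)\le\Phi(h_{n-1}+tv_{n-1}).$$
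For $n=0$ we keep only the first inequality, whose right hand side is $\Phi(h_0+tY)$. Now sum over $n$ and use $v_N=0$.
\end{proof}

If $p\le2$ and $h_n\ge0$, then $h_n^{p-1}\le(h_n+v_n)^{p-1}$, and the lemma already gives the maximal inequality. For $p>2$ this operator inequality is false. The next formula takes its place.

\begin{lem}\label{cauchy}
Let $a,v$ be bounded positive operators and $\alpha>0$. There is an operator valued function $F$, continuous on the closed upper half plane and holomorphic inside, such that
$$F(t)=(a+tv)_+^\alpha+e^{i\pi\alpha}(a+tv)_-^\alpha,\qquad t\in\mathbb R.$$
Let $m>\alpha$ be an integer, let $P(\zeta)=\prod_{j=1}^m(\zeta-j)$, and let $\ell_1,\dots,\ell_m$ be the Lagrange polynomials for the nodes $1,\dots,m$. If ${\rm Im}\,\zeta>0$ or $\zeta\ge0$, then
\begin{equation}\label{cauchy1}
F(\zeta)=\sum_{j=1}^m\ell_j(\zeta)\,(a+jv)^\alpha+\frac{\sin\pi\alpha}\pi\int_{-\infty}^0\frac{P(\zeta)}{P(s)(s-\zeta)}\,(a+sv)_-^\alpha\,ds .
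\end{equation}
\end{lem}

\begin{proof}
If $\alpha$ is an integer, take the polynomial $F(\zeta)=(a+\zeta v)^\alpha$. Otherwise write $\alpha=k+\theta$ with $k$ an integer and $0<\theta<1$. For ${\rm Im}\,\zeta\ge0$ the operator $B=-i(a+\zeta v)$ has positive real part, so $\|B(r+B)^{-1}\|\le\min(2,\|B\|/r)$ for $r>0$. Put
$$F(\zeta)=e^{i\pi\theta/2}(a+\zeta v)^k\;\frac{\sin\pi\theta}\pi\int_0^\infty r^{\theta-1}B(r+B)^{-1}\,dr .$$
This function has the stated regularity and is $O(|\zeta|^\alpha)$ at infinity. The spectral theorem gives its values on the real line.

Since $F$ is selfadjoint on $[0,\infty)$, it extends by reflection to $\mathbb C\setminus(-\infty,0]$. The function $(F-\sum_j\ell_jF(j))/P$ is holomorphic there and tends to $0$ at infinity. Its jump across the cut at $s$ is $2i\sin(\pi\alpha)(a+sv)_-^\alpha/P(s)$. Cauchy's formula gives (\ref{cauchy1}) for $\zeta\ne0$. We may let $\zeta\downarrow0$ because $\|(a+sv)_-\|\le|s|\,\|v\|$.
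\end{proof}

\begin{prop}\label{key}
Let $1<p<\infty$, $x\in L_p^+(\M_0)$ and $x_n=S_nx$. Assume $\|x\|_p\le1$ and $\|Y\|_p\le1$, and put $\Delta=\|x\|_p^p-\|x_N\|_p^p$. Then
$$\Big|\sum_{n=0}^N\tr(x_n^{p-1}w_n)-\tr(x^{p-1}Y)\Big|\le\omega(\rho)+\frac{3\Delta}\rho,\qquad0<\rho\le\frac12 .$$
\end{prop}

\begin{proof}
Both sides are continuous in $x$, in $y$, and in $T_1,\dots,T_N$ for the strong topology. So we may assume that the algebras have finite traces. In the semifinite case, compress by large projections of finite trace. In the case of states, use Theorem \ref{red} and replace $T_n$, $x$, $y_n$ by $\E_mT_n\E$, $\E_mx$, $\E_my_n$. Next replace $T_n$ by $eT_n(\cdot)e$, where $e=\un_{[0,j]}(T_n(1))$ and $j$ is large. Then $T_n$ preserves boundedness. Thus we may assume that all $x_n$, $v_n$, $w_n$ are bounded.

Let $\alpha=p-1$ and $c=\tr(x^\alpha Y)$. Let $F_n$ be given by Lemma \ref{cauchy} for the pair $(x_n,v_n)$, with $m=\lfloor\alpha\rfloor+1$. Put
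$$Q(\zeta)=\sum_n\tr(F_n(\zeta)w_n),\qquad Q_\pm(t)=\sum_n\tr\big((x_n+tv_n)_\pm^\alpha\,w_n\big)\ge0 .$$
Then $Q=Q_++e^{i\pi\alpha}Q_-$ on $\mathbb R$, and $Q_-=0$ on $[0,\infty)$. We have to estimate $Q(0)-c$. Lemma \ref{telescope} with $h_n=x_n$, together with (\ref{smooth}), gives
\begin{equation}\label{Qplus}
Q(j)\le C_p\quad(1\le j\le m),\qquad t\,\big(Q_+(t)-c\big)\le\Delta+\rho\,\omega(\rho)\quad(|t|\le\rho).
\end{equation}
With $h_n=-x_n$ and $t>0$ it gives $pt\,Q_-(-t)\le\|(tY-x)_+\|_p^p\le t^p$. Hence
\begin{equation}\label{Qminus}
Q_-(s)\le|s|^\alpha,\qquad s<0 .
\end{equation}

Let $\zeta=\rho e^{i\theta}$ with $0\le\theta<\pi$. For $s<0$ we have $|s-\zeta|\ge(|s|+\rho)\cos(\theta/2)$, and so
$$\Big|\frac{P(\zeta)}{s-\zeta}-\frac{P(0)}s\Big|\le\frac{C_p}{\cos(\theta/2)}\;\frac{\rho\,(1+|s|)}{|s|\,(|s|+\rho)} .$$
Subtract (\ref{cauchy1}) at $0$ from (\ref{cauchy1}) at $\zeta$, and use (\ref{Qplus}) and (\ref{Qminus}). We get
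\begin{equation}\label{equi}
\cos(\theta/2)\,|Q(\zeta)-Q(0)|\le C_p\,\rho+C_p\int_0^\infty\frac{\rho(1+s)}{s+\rho}\,\frac{s^{\alpha-1}}{(1+s)^m}\,ds=\omega(\rho).
\end{equation}
The integral tends to $0$ with $\rho$ by dominated convergence. Taking $\theta=0$ here and $t=\rho$ in (\ref{Qplus}), we find $Q(0)-c\le\omega(\rho)+\Delta/\rho$.

For the opposite inequality consider $\int_{-\rho}^0\zeta(\rho+\zeta)(Q(\zeta)-Q(0))\,d\zeta$. Deform the path into the upper half circle from $-\rho$ to $\rho$, followed by the segment from $\rho$ to $0$. On the half circle $|\rho+\zeta|=2\rho\cos(\theta/2)$. So by (\ref{equi}) the integral has modulus at most $\rho^3\omega(\rho)$. In view of (\ref{Qminus}),
$$\Big|\int_{-\rho}^0t(\rho+t)\big(Q_+(t)-Q(0)\big)\,dt\Big|\le\rho^3\omega(\rho).$$
On the other hand, (\ref{Qplus}) gives
$$\int_{-\rho}^0t(\rho+t)\big(Q_+(t)-c\big)\,dt\le\frac{\rho^2}2\big(\Delta+\rho\,\omega(\rho)\big).$$
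Since $\int_{-\rho}^0t(\rho+t)\,dt=-\rho^3/6$, subtraction yields $c-Q(0)\le\omega(\rho)+3\Delta/\rho$.
\end{proof}

\begin{cor}\label{tail}
In the setting of Theorem \ref{C}, let $\|x\|_p\le1$ and $\Delta_k=\|S_kx\|_p^p-\lim_n\|S_nx\|_p^p$. Then
$$\big\|\psup_{n\ge k}\,(g_n-g_k)\big\|_q\le\omega(\rho)+C\Delta_k/\rho,\qquad k\ge0,\quad0<\rho\le1/2.$$
\end{cor}

\begin{proof}
Apply Proposition \ref{key} to the maps $T_{k+1},T_{k+2},\dots$, the element $S_kx$ and the test sequence $(S_ky_n)_{n\ge k}$. It bounds $|\sum_{n\ge k}\tr((g_n-g_k)y_n)|$. Now use duality.
\end{proof}

The case $k=0$, $\rho=1/2$ gives the maximal inequality of Theorem \ref{C}, by homogeneity.

\section{Individual theorems}

Call a sequence $(z_n)$ in $L_p(\M)$ {\it $p$-regular} if
$$\lim_{k\to\infty}\big\|\psup_{n\ge k}\,(z_n-z_k)\big\|_p=0 .$$
Such a sequence has a limit $z$ in $L_p(\M)$, and the tails of $(z_n-z)$ tend to $0$ in $L_p(\M;\ell_\infty)$. Thus $(z_n-z)\in L_p(\M;c_0)$.

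\begin{proof}[End of the proof of Theorem \ref{C}]
The norms $\|S_nx\|_p$ decrease, so $\Delta_k\to0$. By Corollary \ref{tail}, $(g_n)$ is $q$-regular.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
For $p=2$ we have $g_n=A_n(x)$. By linearity, $(A_n(x))$ is $2$-regular for every $x\in L_2(\M_0)$. If $x\in L_1(\M_0)\cap\M_0$, this sequence lies in $L_r(\M_0;\ell_\infty)$ for all $1<r<\infty$. By (\ref{logconvex}) it is then $p$-regular for all $1<p<\infty$. By the maximal inequality, the set of $x\in L_p(\M_0)$ for which $(A_n(x))$ is $p$-regular is closed. So it is the whole space, and we have b.a.u. convergence in i).

If $\tau_0(1)=1$, then $2$-regular sequences are $1$-regular, and $\M_0$ is dense in $L\log^2L(\M_0)$. So the same argument completes the proof of ii).

It remains to prove a.u. convergence for $p>2$. First let $0\le x\le1$ and $\|x\|_1\le1$, and put $x_n=S_n(x)$. Fix $k$, write $u=x_k$, and for $n\ge k$ let $A_n'$ be the alternating product of $T_{k+1},\dots,T_n$. Kadison's inequality $(A_n'u)^2\le A_n'(u^2)$ gives
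\begin{equation}\label{kad}
(A_n'u-u)^2\le\big(A_n'(u^2)-u^2\big)-u\,(A_n'u-u)-(A_n'u-u)\,u .
\end{equation}
Kadison's inequality also gives $x_n^2\le T_n\cdots T_{k+1}(u^2)$, and hence
$$\|u^2\|_2^2-\|T_n\cdots T_{k+1}(u^2)\|_2^2\le\|x_k\|_4^4-\|x_n\|_4^4 .$$
This tends to $0$ as $k\to\infty$, uniformly in $n\ge k$, and so does $\|x_k\|_2^2-\|x_n\|_2^2$. Apply Corollary \ref{tail}, with exponent $2$, to the maps $T_{k+1},T_{k+2},\dots$ and to each of $u$ and $u^2$. It shows that the right hand side of (\ref{kad}) has norm $o(1)$ in $L_2(\M_k;\ell_\infty)$. Since $(A_nx-A_kx)^2\le S_k^*((A_n'u-u)^2)$, we obtain
\begin{equation}\label{column}
\lim_{k\to\infty}\big\|\psup_{n\ge k}\,(A_nx-A_kx)^2\big\|_r=0
\end{equation}
for $r=2$.

For any selfadjoint $z\in L_{2r}(\M_0)$ with $1<r<\infty$, we have $(A_nz-A_kz)^2\le2A_n(z^2)+2A_k(z^2)$. So the norm in (\ref{column}), with $z$ in place of $x$, is at most $C_r\|z\|_{2r}^2$. By (\ref{logconvex}), (\ref{column}) holds for all $1<r<\infty$. By density and the inequality $(a+b)^2\le2a^2+2b^2$, it then holds for all $x\in L_p^+(\M_0)$ with $r=p/2$. Writing $A(x)=\lim_nA_n(x)$, we get $((A_nx-Ax)^2)_n\in L_{p/2}(\M_0;c_0)$. As $\|ze\|_\infty^2=\|ez^2e\|_\infty$ for selfadjoint $z$, the convergence is a.u. The general case follows by linearity.
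\end{proof}

\section{The non tracial case}

This section is devoted to Theorem \ref{B}. We write $S_{n,p}$ for the $L_p$-extension of $S_n$, and keep $S_n$ and $A_n$ for the maps on the algebras.

\subsection{Reduction to finite algebras}

By (\ref{dual}), the maximal inequality amounts to
\begin{equation}\label{goal}
\Gamma_p(x,y):=\sum_{n=0}^N\tr\big(S_{n,p}(x)\,S_{n,q}(y_n)\big)\le C_p\|x\|_p\|Y\|_q
\end{equation}
for $x\in L_p^+(\M_0)$ and test sequences $y$ in $L_q(\M_0)$. Apply Theorem \ref{red} to each $\M_n$, and replace $T_n$, $x$, $y_n$ by $\E_mT_n\E$, $\E_mx$, $\E_my_n$. The hypotheses are preserved, and the left hand side of (\ref{goal}) is recovered as $m\to\infty$.

We may therefore assume that $\f_n=\tau_n(D_n\,\cdot)$, where $\tau_n$ is a finite trace and $D_n\in\M_n$ is positive and invertible. We identify $L_p(\M_n)$ with $L_p(\M_n,\tau_n)$, and by density we take $x$ and the $y_n$ in $\M_0$. From now on the $\f_n$ need not be normalized. For $x,y_n\in\M_0$ put
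$$\Lambda(x,y)=\sum_n\tau_n\big(D_n^{1/2}S_n(x)D_n^{1/2}S_n(y_n)\big).$$
Writing $D=D_0$, we have
\begin{equation}\label{forms}
\begin{split}
\Gamma_p(x,y)&=\Lambda\big(D^{-1/2p}xD^{-1/2p},\,D^{-1/2q}yD^{-1/2q}\big)\\
&=\sum_n\tau_0\big(A_n(D^{-1/2p}xD^{-1/2p})\,D^{1/2p}y_nD^{1/2p}\big).
\end{split}
\end{equation}
Let $\N$ be the commutant of $D$ in $\M_0$. The restriction $\nu$ of $\f_0$ to $\N$ is a trace.

\subsection{An estimate of restricted type}

Our aim is to check (\ref{restricted}). For matrices, the next identity is the operator layer cake theorem of Cheng and Liu \cite{CL}, which is closely related to Frenkel's formula \cite{Fr}.

\begin{lem}\label{layer}
If $a,v$ are bounded and positive, and $a$ is invertible, then
$$\int_0^\infty(a+s)^{-1}v\,(a+s)^{-1}ds=\int_0^\infty\un[v>ua]\,du .$$
\end{lem}

\begin{proof}
For $0<\alpha<1$, formula (\ref{cauchy1}) with $m=1$ and $\zeta=0$ reads
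$$(a+v)^\alpha-a^\alpha=\frac{\sin\pi\alpha}\pi\int_0^\infty(sv-a)_+^\alpha\,\frac{ds}{s(s+1)} .$$
The integrand vanishes for small $s$. Divide by $\alpha$, let $\alpha\to0$ and put $u=1/s$. Dominated convergence in the weak operator topology gives
$$\log(a+v)-\log a=\int_0^\infty\un[v>ua]\,\frac{du}{1+u}.$$
Replace $v$ by $\delta v$ and $u$ by $\delta u$, divide by $\delta$, and let $\delta\to0$.
\end{proof}

\begin{lem}\label{two}
Let $0<\rho,\delta<1$. Let $g$ be holomorphic on $\{|z|<\rho\}$, with $|g|\le1$ and $\int_0^{\rho/2}|g(t)|\,dt\le\eta$. Then $|g(0)|+|g'(0)|\le C_{\rho,\delta}\,\eta^{1-\delta}$.
\end{lem}

\begin{proof}
We may assume $\eta<1$. The primitive $g_1$ of $g$ vanishing at $0$ is bounded by $1$ on the disc and by $\eta$ on $[0,\rho/2]$. In the slit disc, the harmonic measure of this segment tends to $1$ as $z\to0$. By the two constants theorem, $|g_1|\le\eta^{1-\delta}$ on a disc about $0$ whose radius depends only on $\rho$ and $\delta$. Cauchy's estimates finish the proof.
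\end{proof}

Fix a nonzero projection $f\in\N$ and a nonzero test sequence $y$ in $\M_0$ with $Y\le1$. Consider the entire function
$$J(z)=\sum_n\tau_n\big(D_n^{iz}S_n(f)D_n^{-iz}\;D_n^{1/2}S_n(y_n)D_n^{1/2}\big).$$
It is nonnegative on $\mathbb R$, and $J(0)=\Lambda(f,y)$.

\begin{lem}\label{L2}
We have $|J(z)|\le3\,\f_0(f)^{1/2}\f_0(Y)^{1/2}$ for $|z|\le1/8$.
\end{lem}

\begin{proof}
Let $\s^n_z(\xi)=D_n^{iz}\xi D_n^{-iz}$ on $L_2(\M_n)$. Let $U_n$ be the $L_2$-extension of $T_n$, and put $U_n(z)=\s_z^nU_n\s_{-z}^{n-1}$. The operator $U_n(-i/4)$ sends $D_{n-1}^{1/2}a$ to $D_n^{1/2}T_n(a)$. It is a contraction because $\f_n(T_n(a)T_n(a)^*)\le\f_{n-1}(aa^*)$. The same holds for $U_n(i/4)$. By the three lines theorem, $U_n(z)$ is a contraction for $|{\rm Im}\,z|\le1/4$.

If $\Theta$ is a holomorphic contraction valued function on the unit disc, the kernel $(1-\Theta(w)^*\Theta(\zeta))/(1-\bar w\zeta)$ is positive definite \cite{BR}. Apply this to $\Theta(\zeta)=U_n(\zeta/4)$ at the points $4z$ and $0$. For $|z|\le1/8$ we get
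\begin{equation}\label{pick}
\big|\la\xi,\eta\ra-\la U_n(z)\xi,U_n\eta\ra\big|^2\le\frac43\big(\|\xi\|_2^2-\|U_n(z)\xi\|_2^2\big)\big(\|\eta\|_2^2-\|U_n\eta\|_2^2\big).
\end{equation}
Put
$$\xi_n=\s_z^n\big(D_n^{1/4}S_n(f)D_n^{1/4}\big),\quad
\eta_n=D_n^{1/4}S_n\Big(\sum_{k>n}y_k\Big)D_n^{1/4},\quad
\eta_n'=D_n^{1/4}S_n\Big(\sum_{k\ge n}y_k\Big)D_n^{1/4}.$$
Then $\xi_{n+1}=U_{n+1}(z)\xi_n$, $\eta_{n+1}'=U_{n+1}\eta_n$ and $\eta_N=0$. Summation by parts gives
$$J(z)=\sum_{n=0}^N\la\xi_n,\eta_n'-\eta_n\ra=\la\xi_0,\eta_0'\ra-\sum_{n=0}^{N-1}\big(\la\xi_n,\eta_n\ra-\la\xi_{n+1},\eta_{n+1}'\ra\big).$$
Estimate the last sum by (\ref{pick}) and the Cauchy-Schwarz inequality. Since $0\le\eta_n\le\eta_n'$, we have $\|\eta_n\|_2\le\|\eta_n'\|_2$, so both resulting sums telescope. Thus $|J(z)|\le3\|\xi_0\|_2\|\eta_0'\|_2$. Finally $\|\xi_0\|_2^2=\f_0(f)$ because $f$ commutes with $D$, and $\|\eta_0'\|_2^2\le\f_0(Y)$ because $Y\le1$.
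\end{proof}

\begin{prop}\label{commuting}
Inequality {\rm (\ref{goal})} holds for all $1<p<\infty$ when $x$ and $Y$ commute with $D$.
\end{prop}

\begin{proof}
By (\ref{forms}) and Lemma \ref{interp}, it suffices to prove (\ref{restricted}) for each $0<\e<1$, with $K$ depending only on $\e$. Let $f,y$ be as above. Since $S_n(f)\le1$, we have $\Lambda(f,y)\le\f_0(Y)$. So we may assume $\kappa=\f_0(f)/\f_0(Y)<1$.

We work with the $L_1$-extensions. Put $x_n=D_n^{1/2}S_n(f)D_n^{1/2}$, and define $v_n,w_n$ by (\ref{vw}) for the test sequence $(D^{1/2}y_nD^{1/2})_n$. Then
$$0\le x_n\le D_n,\qquad0\le v_n\le D_n,\qquad\sum_n\tau_n(w_n)\le\f_0(Y).$$
The $L_1$-extension of $T_n$ maps $D_{n-1}$ below $D_n$. So Lemma \ref{telescope} applies with $p=1$ and $h_n=x_n/u-D_n$, where $u>0$. For $0<t\le1/2$ it gives the weak type estimate
\begin{equation}\label{weak}
t\sum_n\tau_n\big(\un[x_n>u(D_n-tv_n)]\,w_n\big)\le\frac{\f_0(f)}u .
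\end{equation}
The projections here vanish for $u\ge2$. For complex $t$ with $|t|\le1/2$ define
$$G_n(t)=\int_0^\infty(D_n-tv_n+s)^{-1}x_n\,(D_n-tv_n+s)^{-1}ds,\qquad Q(t)=\sum_n\tau_n(G_n(t)w_n).$$
Use Lemma \ref{layer}, with (\ref{weak}) for $\kappa<u<2$ and the trivial bound for $u\le\kappa$. We obtain
\begin{equation}\label{Qreal}
0\le t\,Q(t)\le\f_0(Y)\,\kappa\,\big(1+\log(2/\kappa)\big),\qquad0<t\le1/2 .
\end{equation}

We also need a bound for complex $t$. Write $x_n=D_n^{1/2}x'D_n^{1/2}$ and $v_n=D_n^{1/2}v'D_n^{1/2}$ with contractions $x',v'$. Put $r_s=D_n^{1/2}(D_n+s)^{-1}$ and $c_s=D_n(D_n+s)^{-1}$. Expanding the resolvents, we find
$$G_n(t)=\int_0^\infty r_s\,(1-tv'c_s)^{-1}x'\,(1-tc_sv')^{-1}\,r_s\,ds .$$
The factor between the two $r_s$ has norm at most $4$, and $\int_0^\infty r_s^2\,ds=1$. Hence $Q$ is holomorphic and $|Q(t)|\le4\f_0(Y)$ for $|t|<1/2$. Let $0<\delta<1$. By (\ref{Qreal}) and Lemma \ref{two}, applied to $tQ(t)/(2\f_0(Y))$,
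$$Q(0)\le C_\delta\,\f_0(Y)\,\kappa^{(1-\delta)^2}.$$

Let $\beta(s)=\frac\pi2\cosh^{-2}(\pi s)$. For numbers $\lambda,\mu>0$ we have the classical identity
$$\int_0^\infty\frac{\sqrt{\lambda\mu}}{(\lambda+s)(\mu+s)}\,ds=\int_{\mathbb R}\beta(s)\,(\lambda/\mu)^{is}\,ds ,$$
both sides being $u/\sinh u$ with $u=\frac12\log(\lambda/\mu)$. It follows that $G_n(0)=\int\beta(s)D_n^{is}S_n(f)D_n^{-is}ds$. Indeed, this is immediate for densities with finite spectrum, and it passes to norm limits. Thus $Q(0)=\int\beta(s)J(s)\,ds$. As $J\ge0$ on $\mathbb R$, we get $\int_0^{1/16}J(s)\,ds\le C\,Q(0)$. By Lemma \ref{L2} we may apply Lemma \ref{two} once more, to $J/(3\f_0(Y))$ with $\rho=1/8$. This gives
$$\Lambda(f,y)=J(0)\le C_\delta\,\f_0(Y)\,\kappa^{(1-\delta)^3}.$$
Choosing $\delta$ with $(1-\delta)^3=1-\e$, we obtain (\ref{restricted}).
\end{proof}

\subsection{Proof of Theorem \ref{B}}

We may assume that $\log D$ has spectrum in $\mathbb Z$. To see this, let $D'=\exp\lceil\log D\rceil$ and $w=D'D^{-1}$, so that $1\le w\le e$. The hypotheses remain true with $D'$ in place of $D$. The new extensions satisfy $S_{n,p}(x)=S'_{n,p}(w^{1/2p}xw^{1/2p})$ for $n\ge1$, and the term $n=0$ of (\ref{goal}) is bounded by H\"older's inequality. So (\ref{goal}) for $D'$ implies (\ref{goal}) for $D$, with constant $1+eC_p$.

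The group $\s_t(x)=D^{it}xD^{-it}$ is now $2\pi$-periodic. We first prove (\ref{goal}) on average.

\begin{lem}\label{average}
Let $I$ be a closed interval of length $2\pi$, and let $x,Y\in\M_0$ be positive. Let $c(t)$, $t\in I$, be a norm continuous family of test sequences in $\M_0$, all with sum $Y$. Then for $1<p<\infty$
$$\int_I\Gamma_p\big(\s_t(x),\s_t(c(t))\big)\,dt\le C_p\|x\|_p\|Y\|_q .$$
\end{lem}

\begin{proof}
Fix $m\ge1$ and give the matrix algebra $\mathbb M_m$ its usual trace. Let $d={\rm diag}(e^{-1},\dots,e^{-m})$. The maps $T_n\otimes{\rm id}$ satisfy our hypotheses for the densities $D_n\otimes d$, and the $L_p$-extension of $S_n\otimes{\rm id}$ is $S_{n,p}\otimes{\rm id}$. Let $\xi_t=(e^{-ijt})_{1\le j\le m}$ and put
$$\widetilde x=\frac1{2\pi}\int_I\s_t(x)\otimes\xi_t\xi_t^*\,dt,\qquad
\widetilde y_n=\frac1{2\pi}\int_I\s_t(c_n(t))\otimes\xi_t\xi_t^*\,dt .$$
These elements are positive, and $\sum_n\widetilde y_n=\widetilde Y$. The $(j,k)$ entry $a$ of $\widetilde x$ satisfies $Da=e^{j-k}aD$. Hence $\widetilde x$ commutes with $D\otimes d$, and so does $\widetilde Y$. The map $x\mapsto\widetilde x$ is positive and unital, and it multiplies the trace by $m$. Its norm on $L_r$ is thus at most $m^{1/r}$. Proposition \ref{commuting} now gives
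$$\frac1{4\pi^2}\int_I\int_I\Gamma_p\big(\s_s(x),\s_t(c(t))\big)\,|\la\xi_s,\xi_t\ra|^2\,ds\,dt\le C_p\,m\,\|x\|_p\|Y\|_q .$$
Since $|\la\xi_s,\xi_t\ra|^2/m$ is the Fej\'er kernel at $s-t$, the lemma follows as $m\to\infty$.
\end{proof}

We now prove (\ref{goal}). We may assume that $Y$ is invertible and $\|x\|_p=\|Y\|_q=1$. Consider
$$H(z)=\Gamma_p\big(\s_z(x),\;\s_z(Y^{-iqz}\,y\,Y^{iqz})\big).$$
This function is entire and bounded on horizontal strips, and $H(0)=\Gamma_p(x,y)$. Let $\eta_0=\frac14\min(1/p,1/q)$ and $\eta=\pm\eta_0$. Define $p_1,p_2\in(1,\infty)$ by
$$\frac1{p_1}=\frac1p-2\eta,\qquad\frac1{p_2}=\frac1p+2\eta,$$
and let $q_1,q_2$ be their conjugates. For real $t$ put $y_n(t)=Y^{-iqt}y_nY^{iqt}$ and
$$c^1(t)=Y^{q\eta}\,y(t)\,Y^{q\eta},\qquad c^2(t)=Y^{-q\eta}\,y(t)\,Y^{-q\eta}.$$
The test sequence $c^j(t)$ has sum $Y^{q/q_j}$, of norm $1$ in $L_{q_j}$. Further put
$$a_j=D^{-1/2p_j}\s_t(x^{p/2p_j}),\quad
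b_{1,n}=D^{1/2p_1}\s_t\big(Y^{q\eta}y_n(t)^{1/2}\big),\quad
b_{2,n}=D^{1/2p_2}\s_t\big(Y^{-q\eta}y_n(t)^{1/2}\big).$$
By (\ref{forms}),
$$H(t-i\eta)=\sum_n\tau_0\big(b_{1,n}^*\,A_n(a_1a_2^*)\,b_{2,n}\big).$$
The $2\times2$ matrix $(A_n(a_ja_k^*))_{j,k}$ is positive because $A_n$ is completely positive. So by the Cauchy-Schwarz inequality and (\ref{forms}) again,
$$|H(t-i\eta)|\le\frac12\sum_{j=1}^2\sum_n\tau_0\big(b_{j,n}^*A_n(a_ja_j^*)b_{j,n}\big)
=\frac12\sum_{j=1}^2\Gamma_{p_j}\big(\s_t(x^{p/p_j}),\s_t(c^j(t))\big).$$
By Lemma \ref{average} for $p_1$ and $p_2$, the integral of $|H(t\pm i\eta_0)|$ over any interval of length $2\pi$ is at most $C_p$. The Poisson kernel of the strip $|{\rm Im}\,z|\le\eta_0$ at the origin is bounded and decays exponentially. Hence $|H(0)|\le C_p$. This proves (\ref{goal}), and with it the maximal inequality.

For the convergence we return to the original algebras. The $L_2$-extensions of the $T_n$ are positive contractions. So by Corollary \ref{tail}, $(A_n(x))$ is $2$-regular for every $x\in L_2(\M_0)$. By (\ref{logconvex}) and the maximal inequality, it is $p$-regular for $x\in D^{1/2p}\M_0D^{1/2p}$. By density and the maximal inequality, it is $p$-regular for every $x\in L_p(\M_0)$. Theorem \ref{B} is proved.\qed

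\medskip\noindent{\bf Remark.} For $p\ge2$, positivity of the $T_n$ is enough in Theorem \ref{B}: interpolate between Theorem \ref{C} for $p=2$ and the trivial case $p=\infty$. We do not know whether it is enough for $p<2$. Nor do we know the order of the best constant in Theorem \ref{B} as $p\to1$.

\section{Examples}

\subsection{Generalized conditional expectations}

We prove Corollary \ref{D}. Give $\N_n$ the restriction of $\f$, and let $\iota_n:\N_n\to\M$ be the inclusion. The generalized conditional expectation of \cite{AC}, viewed as a map on $\M$, is $E_n=\iota_n\iota_n^*$. For matrices, with $D_n$ the density of $\f|_{\N_n}$ and $\E_n$ the trace preserving expectation onto $\N_n$, it is
$$E_n(x)=D_n^{-1/2}\,\E_n\big(D^{1/2}xD^{1/2}\big)\,D_n^{-1/2}.$$
In general $E_n$ is not a projection. Suppose that $(\N_n)_{n\ge1}$ decreases, and put $\N_0=\M$. Let $T_n:\N_{n-1}\to\N_n$ be the adjoint of the inclusion $\N_n\subset\N_{n-1}$. Then $S_n=\iota_n^*$ and $A_n=E_n$, so Theorem \ref{B} applies. It also shows that $E_n(x)$ converges bilaterally almost surely. If $(\N_n)$ increases, reverse the order of its first $N$ terms. The resulting bound does not depend on $N$.

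\subsection{Maps without dilations}

The map $x\mapsto\frac12({\rm Tr}(x)1-x^t)$ on $\mathbb M_3$ is unital, completely positive and trace preserving, but not factorizable \cite{HM}. Let $\M$ be the tracial infinite tensor product of copies of $\mathbb M_3$. Let $T_n$ consist in applying this map at finitely many sites, followed by any trace preserving automorphism. Theorem \ref{A} applies to every such sequence.

\subsection{Evolutions in continuous time}

Let $(S_t)_{t\ge0}$ be maps on $(\M,\f)$ with $S_0={\rm id}$. Suppose that $S_t=T_{t,s}S_s$ for $s<t$, where each $T_{t,s}$ is normal, unital, completely positive and $\f$-preserving. Time dependent Lindblad equations with a stationary state give such families. Any finite set of times defines a chain as in Theorem \ref{B}. The maximal norm over an arbitrary index set is the supremum over its finite subsets \cite[Remark 2.4]{JX}. Hence
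$$\big\|\psup_{t\ge0}S_t^*S_t(x)\big\|_p\le C_p\|x\|_p,\qquad x\in L_p(\M),\quad1<p<\infty .$$

\end{document}
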